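\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title{Stable Higgs sheaves and convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C07, 32L05}

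\keywords{Higgs sheaf, Kobayashi--Hitchin correspondence, convexity}


\begin{abstract}
We give a short proof of the theorem of Biswas and Schumacher that a
stable Higgs sheaf on a compact K\"ahler manifold carries a unique
admissible hermitian Yang--Mills--Higgs connection. The metric is found
by separating a point from a convex set. The proof needs no geometric
flow, continuity method, blow--up or gauge theoretic compactness, and
it does not assume the case of vector bundles.
\end{abstract}
\maketitle

\section{Introduction}

Stable vector bundles carry Hermite--Einstein metrics, by the work of
Donaldson and of Uhlenbeck and Yau \cite{Do,UY}. Hitchin and Simpson
extended this to Higgs bundles \cite{Hit,Si}, and Bando and Siu to
reflexive sheaves \cite{BS}. The common generalization to torsionfree
Higgs sheaves is due to Biswas and Schumacher \cite[Theorem 3.1]{BSc}.

Their proof makes the sheaf locally free by blowing up, and runs
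Simpson's heat flow for a degenerating family of K\"ahler forms. It
then takes two limits, using uniform heat kernel bounds, compactness
modulo gauge, and the regularity theory of \cite{BS}. Later treatments,
which allow a singular base, also solve equations on a modification and
pass to a limit \cite{CGN,ZZZ}. For bundles there are recent proofs by
means of a twisted equation or an iteration \cite{WYY,FXYY,CSZ}. These
too begin by solving a family of auxiliary nonlinear equations.

Here we prove the result of \cite{BSc}, stated below as
Theorem~\ref{main}, without solving any auxiliary nonlinear equation.
Write the Yang--Mills--Higgs equation for a metric $H$ as $R_H=0$, and
pair it with a metric $G$ on the dual bundle:
$$
B(G,H)=\int_X\tr(G\,H\,R_H)\, .
$$
This is linear in $G$ and convex in $H$, and $B(G,G^{-1})=0$ by the
Chern--Weil formula. So no single $G$ makes $B(G,\cdot)$ positive, and
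convex separation produces a semipositive $H\neq0$ with $HR_H\leq 0$.
The kernel of $H$ would destabilize the sheaf, hence it vanishes. Since
$\tr R_H$ has integral zero, the inequality is then an equality. This
is carried out in Section~\ref{sec.ex}, directly on the locally free
locus. Admissibility and uniqueness follow in Section~\ref{sec.adm} by
integration by parts.

Apart from textbook complex geometry and linear elliptic theory, we
quote one result: the local regularity theorem for weakly holomorphic
subbundles (Theorem~\ref{UY}). It involves neither stability nor the
equation, and it is already an ingredient of Simpson's theorem, on
which \cite{BSc} relies.

Several ideas are borrowed. Comparing mean curvatures as hermitian
forms $HR_H$, and not as endomorphisms, is central to \cite{WYY,FWYY}.
The convexity comes from a matrix inequality found in \cite{LR}. The
separation argument is that of \cite{FGH}, and its use here resembles
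the minimax formula for a principal eigenvalue \cite{DV}. We know of no
earlier application of these tools to the Kobayashi--Hitchin
correspondence. Obtaining a subsheaf from the kernel of a degenerate
metric goes back to \cite{UY}. The background metric is that of
\cite[Section 2]{CGN}. The sources of the arguments in
Section~\ref{sec.adm} are named there.

\section{Higgs sheaves and quotient metrics}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of
dimension $n$, and functions are integrated against $\omega^n/n!$. We
write $\Lambda$ for contraction with $\omega$, and
$\Box=\ii\Lambda\partial\db=-\partial^*\partial$ on functions. The
letter $C$ denotes positive constants, and $1$ also denotes an identity
endomorphism.

Let $\cE$ be a torsionfree coherent sheaf of rank $r$. It is a vector
bundle $E$ outside its singular set $S$, which is analytic of
codimension at least two, and at least three if $\cE$ is reflexive
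\cite[Ch.~V]{Ko}. Choose a smooth metric $k$ on the line bundle
$\det\cE$ whose curvature $F_k$ has $\ii\Lambda F_k$ constant. Up to a
universal positive factor, which we drop,
$\deg\cE=\int_X\ii\Lambda F_k$.

\begin{definition}
A \textit{Higgs field} on $\cE$ is a homomorphism
$\varphi=\sum\varphi_\alpha dz^\alpha$ from $\cE$ to
$\Omega^1_X\otimes\cE$ whose local components $\varphi_\alpha$ commute.
The \textit{Higgs sheaf} $(\cE,\varphi)$ is \textit{stable} if
$\deg\cF/\rk\cF<\deg\cE/r$ for all $\varphi$--invariant coherent
subsheaves $\cF$ with $0<\rk\cF<r$.
\end{definition}

\begin{definition}
A smooth hermitian metric $H$ on $E$ is \textit{admissible} if
$|F_H|_H\in L^2(X)$ and $|\Lambda F_H|_H$ is bounded. It is a
\textit{hermitian Yang--Mills--Higgs metric} if
\begin{equation}\label{ymh}
R_H:=\ii\Lambda\big(F_H+[\varphi,\varphi^{*_H}]\big)-\lambda=0
\end{equation}
on $X\setminus S$ for a constant $\lambda$, which is necessarily real.
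\end{definition}

Let $Z\subset X$ be analytic of codimension at least $c$. Its
$t$--neighborhood $Z_t$ has volume $O(t^{2c})$. Smoothing the distance
to $Z$ at scale $t$ gives smooth functions $0\leq\chi_t\leq1$ with
\begin{equation}\label{cut}
\chi_t=0\text{ on }Z_t\, ,\qquad \chi_t=1\text{ off }Z_{2t}\, ,\qquad
t|\nabla\chi_t|+t^2|\nabla^2\chi_t|\leq C\, .
\end{equation}

\begin{lemma}\label{ext}
Let $c\geq2$, and let $U\subset X$ be open. Suppose that
$u\in L^2_{loc}(U)$ is smooth on $U\setminus Z$, with $\Box u\geq-C$
there. Then the function $\Box u$ lies in $L^1_{loc}(U)$ and is the
distributional Laplacian of $u$ on $U$. In particular, $u$ is locally
bounded above on $U$, and $\int_X\Box u=0$ if $U=X$.
\end{lemma}

\begin{proof}
Let $f\geq 0$ be a test function on $U$. The functions
$\Box(f\chi_t)-\chi_t\Box f$ are bounded in $L^2$ and vanish off
$Z_{2t}$. Hence
$\int f\chi_t\Box u=\int u\,\Box(f\chi_t)\to\int u\,\Box f$. Apply
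Fatou's lemma and then dominated convergence. The upper bound is the
mean value inequality.
\end{proof}

We call a metric $K$ on $E$ a \textit{quotient metric} if, near every
point of $X$, it is induced by a surjection $\cO^N\to\cE$ and a smooth
hermitian metric on $\cO^N$. It then induces a quotient metric on each
torsionfree quotient of $\cE$.

Such metrics exist. Take finitely many sections $e_j\in\cE(U_j)$ and
functions $\rho_j\in C_c^\infty(U_j)$ such that, for every $x\in X$,
the $e_j$ with $\rho_j(x)\neq0$ generate the stalk $\cE_x$. Define the
dual of $K$ by $|\xi|^2=\sum_j|\rho_j\xi(e_j)|^2$. Near $x$ this is a
smooth positive definite hermitian form in the values of $\xi$ on those
generators, as required.

\begin{lemma}\label{quot}
Let $K$ be a quotient metric, and write $\det K=e^{-\psi}k$.
\begin{enumerate}
\item Near $S$ we have $|\psi|\leq C|\log\mathrm{dist}(\cdot,S)|$. In
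particular, $\psi\in L^2(X)$.
\item There is a smooth closed $(1,1)$--form $\theta_0$ on $X$ such
that, on $X\setminus S$, the form
$\theta:=\theta_0+\ii\partial\db\psi$ satisfies $\theta\geq\omega$, and
$-\theta\leq K(\ii F_Kv,v)\leq\theta$ for all unit vectors $v$.
\item $\ii\Lambda F_K$ is bounded below and integrable, and
$\int_X\tr\ii\Lambda F_K=\deg\cE$.
\item Every Higgs field on $\cE$ is bounded with respect to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, $e^{\psi/2}$ is the norm of the holomorphic map
$\bigwedge^r\cO^N\to\det\cE$, which has no zeros off $S$. So (1)
follows from the {\L}ojasiewicz inequality. Curvature increases in
quotients, so $K(\ii F_Kv,v)\geq-C\omega$ for unit vectors $v$. Since
$\tr\ii F_K=\ii F_k+\ii\partial\db\psi$, we get (2) with
$\theta_0=\ii F_k+C'\omega$ for large $C'$, and we get (3) from
Lemma~\ref{ext} applied to $\psi$. Finally, each $\varphi_\alpha$ lifts
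locally to an endomorphism of $\cO^N$, which gives (4).
\end{proof}

Fix a Higgs sheaf $(\cE,\varphi)$ and a quotient metric $K$. Norms and
adjoints refer to $K$ unless another metric is named. Take
$\lambda=\ii\Lambda F_k/r$ and put $R=R_K$. By the two lemmas,
\begin{equation}\label{R}
R\geq-C\, ,\qquad R\in L^1\, ,\qquad \tr R=\Box\psi\, ,\qquad
\int_X\tr R=0\, .
\end{equation}
On $\End E$, and on forms with values in it, we use the real inner
product given by $\la a,b\ra=\mathrm{Re}\tr(ab^*)$. The operator
$$
Dg=\partial_Kg+[\varphi^*,g]
$$
on $\End E$ obeys the Leibniz rule. If $g$ is self--adjoint, then
$\db g$ is the adjoint of $\partial_Kg$, the $(1,0)$--part of $Dg$. So
$Dg$ controls all first derivatives of $g$. Let $\cA$ be the space of
bounded measurable self--adjoint sections $g$ of $\End E$ with
$Dg\in L^2$, the derivative being taken weakly on $X\setminus S$.

We shall use the following theorem of Uhlenbeck and Yau \cite{UY}; see
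\cite{Po} for another proof. It is stated there for compact manifolds,
but the assertion and its proofs are local.

\begin{theorem}\label{UY}
Let $V$ be a hermitian holomorphic vector bundle on a K\"ahler
manifold. Let $\pi\in W^{1,2}_{loc}(\End V)$ satisfy $\pi=\pi^*=\pi^2$
and $(1-\pi)\db\pi=0$. Then $V$ has a coherent subsheaf, which is a
subbundle off an analytic set of codimension at least two, such that
$\pi$ is almost everywhere the orthogonal projection onto it.
\end{theorem}

Stability enters only through the next lemma.

\begin{lemma}\label{stab}
Let $(\cE,\varphi)$ be stable, and let $\pi\in\cA$, $\pi\neq 1$, be a
projection with
$$
(D\pi)(1-\pi)=0\, ,\qquad
\int_X\tr((1-\pi)R)+|D\pi|^2\leq0\, .
$$
Then $\pi=0$.
\end{lemma}

\begin{proof}
Taking adjoints and separating types, we get $(1-\pi)\db\pi=0$ and
$(1-\pi)\varphi\pi=0$. So the sections of $\cE$ killed almost
everywhere by $1-\pi$ form a $\varphi$--invariant subsheaf $\cF$.

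On a small ball $U\subset X$ embed $\cE$ in $\cO^r$. By
Theorem~\ref{UY}, after a permutation of coordinates the range of $\pi$
is generically the graph of a matrix of meromorphic functions on
$U\setminus S$. These extend meromorphically to $U$ by Levi's theorem.
Clearing denominators, we see that $\cF$ is locally the kernel of a
homomorphism from $\cE$ to a free sheaf. Thus $\cF$ is coherent, its
generic fiber is the range of $\pi$, and $\cQ=\cE/\cF$ is torsionfree
and nonzero.

The Gauss--Codazzi formula for the quotient metric on $\cQ$, and the
block triangular form of $\varphi$, give almost everywhere
\begin{align*}
\tr\ii\Lambda F_\cQ&=\tr((1-\pi)\ii\Lambda F_K)+|\partial_K\pi|^2\, ,\\
0&=\tr((1-\pi)\ii\Lambda[\varphi,\varphi^*])+|[\varphi^*,\pi]|^2\, .
\end{align*}
Add these and integrate. By Lemma~\ref{quot}(3) for $\cQ$, the
hypothesis becomes $\deg\cQ/\rk\cQ\leq\deg\cE/r$. Stability forces
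$\rk\cF=0$.
\end{proof}

\section{Convex separation for Higgs sheaves}\label{sec.ex}

We can now state the theorem of Biswas and Schumacher.

\begin{theorem}\label{main}
Every stable torsionfree Higgs sheaf $(\cE,\varphi)$ on a compact
K\"ahler manifold $(X,\omega)$ has an admissible hermitian
Yang--Mills--Higgs metric. Any two such metrics have the same Chern
connection.
\end{theorem}

In this section we solve \eqref{ymh}. The proof is completed in
Section~\ref{sec.adm}.

For a smooth positive definite section $h$ of $\End E$, let
$H=K(h\,\cdot,\cdot)$. The formulas $F_H=F_K+\db(h^{-1}\partial_Kh)$
and $\varphi^{*_H}=h^{-1}\varphi^*h$, together with the K\"ahler
identities, give
\begin{equation}\label{RH}
R_H=R+D^*(h^{-1}Dh)\, .
\end{equation}
For self--adjoint $g$ define
\begin{equation}\label{B}
B(g,h)=\int_X\la hR,g\ra+\la Dh,Dg\ra+\la b,bg\ra\, ,\qquad
b=h^{-1/2}Dh\, .
\end{equation}
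If $g$ has compact support in $X\setminus S$, then \eqref{RH} shows
that
\begin{equation}\label{weak}
B(g,h)=\int_X\la R_H,hg\ra\, .
\end{equation}
We also use \eqref{B} when $h$ is only semipositive, with $h^{-1/2}$
taken to be zero on the kernel of $h$.

Let $\cP$ be the set of smooth positive definite sections of $\End E$
which agree near $S$ with $f\cdot1$ for some positive
$f\in C^\infty(X)$. It is a convex cone, closed under inversion, and
$B$ is finite on $\cP\times\cP$.

\begin{lemma}\label{sep}
For every $\Gamma=\{g_1,\dots,g_m\}\subset\cP$ and every $\delta>0$,
the set
$$
\cM(\Gamma,\delta)=\Big\{h\in\cP:\ \int_X\tr h=1\, ,\quad
B(g,h)<\delta\text{ for all }g\in\Gamma\Big\}
$$
is nonempty.
\end{lemma}

\begin{proof}
For $g\in\cP$ the function $B(g,\cdot)$ is convex on $\cP$. Indeed, the
first two terms in \eqref{B} are linear in $h$. Expanding
$|h^{1/2}(a-h^{-1}Dh)g^{1/2}|^2\geq0$ shows that, at each point, the
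third is a maximum of linear functions of $h$:
$$
\la b,bg\ra=\max_a\big(2\la Dh,ag\ra-\la ha,ag\ra\big)\, .
$$
Next, $D(h^{-1})=-h^{-1}(Dh)h^{-1}$, so the last two terms in \eqref{B}
cancel when $g=h^{-1}$. Therefore
\begin{equation}\label{diag}
B(h^{-1},h)=\int_X\tr R=0\, .
\end{equation}

Consider the set of $y\in\mathbb R^m$ for which some $h\in\cP$ with
$\int_X\tr h=1$ has $B(g_j,h)<y_j$ for all $j$. It is nonempty, open,
convex, and preserved by increasing the coordinates. Suppose that it
misses $(\delta,\dots,\delta)$. A separating hyperplane gives
$t_j\geq0$ with $\sum t_j=1$ such that $\sum t_jy_j\geq\delta$ on this
set. Then $g=\sum t_jg_j\in\cP$ satisfies $B(g,h)\geq\delta$ for all
$h\in\cP$ with $\int_X\tr h=1$. Taking for $h$ a multiple of $g^{-1}$
contradicts \eqref{diag}.
\end{proof}

\begin{proposition}\label{sub}
There is a nonzero semipositive $h\in\cA$ such that $b=h^{-1/2}Dh$ is
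in $L^2$, $Dh=h^{1/2}b$, and
\begin{equation}\label{subsol}
B(g,h)\leq0\qquad\text{for all semipositive }g\in\cA\, .
\end{equation}
\end{proposition}

\begin{proof}
For $h\in\cM(\{1\},1)$ we have $\int_X\tr(hR)+|b|^2<1$. Since
$R\geq-C$, this gives
$$
\|Dh\|_{L^1}\leq\|h^{1/2}\|_{L^2}\|b\|_{L^2}=\|b\|_{L^2}\leq C\, .
$$
By Rellich's theorem, $\cM(\{1\},1)$ is relatively compact in
$L^1_{loc}(X\setminus S)$. The functions $\tr h\geq|h|$ are smooth on
$X$ and bounded in $W^{1,1}(X)\subset L^{2n/(2n-1)}(X)$, so they are
uniformly integrable. Hence $\cM(\{1\},1)$ is relatively compact in
$L^1$. By Lemma~\ref{sep} and the finite intersection property, the
$L^1$--closures of all the sets $\cM(\Gamma,\delta)$ have a common
point $h$. It is semipositive, and $\int_X\tr h=1$.

Fix $g\in\cP$, and choose $h_j\in\cM(\{1,g\},1/j)$ tending to $h$ in
$L^1$ and almost everywhere. Then $h_j^{1/2}\to h^{1/2}$ in $L^2$. We
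may assume that $b_j=h_j^{-1/2}Dh_j$ has a weak limit $b'$ in $L^2$. So
$Dh_j\to h^{1/2}b'$ weakly in $L^1$. It follows that $Dh=h^{1/2}b'$,
that $\tr h\in W^{1,1}(X)$, and that $b=pb'$, where $p$ is the
orthogonal projection onto the range of $h$. In particular,
$$
\|bg^{1/2}\|_{L^2}\leq\|b'g^{1/2}\|_{L^2}
\leq\liminf\|b_jg^{1/2}\|_{L^2}\, .
$$
As $g$ is scalar near $S$, we have $\la h_jR,g\ra+C\tr h_j\geq0$ with
$C$ independent of $j$. So Fatou's lemma applies to the first term in
\eqref{B}, and the second term converges since $Dg$ is bounded. Thus
$B(g,h)\leq\liminf B(g,h_j)\leq0$.

The choice $g=f\cdot1$ shows that $u=\tr h$ satisfies $\Box u\geq-Cu$
in the sense of distributions on $X$. Hence $u$ is bounded: the
functions $e^{t(\Box+C)}u$ increase with $t$ and are smooth for $t>0$.
Consequently $Dh=h^{1/2}b\in L^2$, and $h\in\cA$.

Finally, let $g\in\cA$ be semipositive. Multiply it by the function
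$\chi_t$ of \eqref{cut} for $Z=S$, mollify in local unitary frames, and
add a small positive constant. Since $\|\nabla\chi_t\|_{L^2}\to0$, this
gives uniformly bounded $g_j\in\cP$ with $g_j\to g$ almost everywhere
and $Dg_j\to Dg$ in $L^2$. By dominated convergence,
$B(g,h)=\lim B(g_j,h)\leq0$.
\end{proof}

\begin{proposition}\label{sol}
If $(\cE,\varphi)$ is stable, then $\det h$ is a positive constant
multiple of $e^\psi$, and $B(g,h)=0$ for all $g\in\cA$.
\end{proposition}

\begin{proof}
For $0<\ep\leq1$ put
$$
g_\ep=(h+\ep)^{-1}\in\cA\, ,\qquad \pi_\ep=\ep g_\ep=1-hg_\ep\, ,
\qquad c_\ep=\pi_\ep^{1/2}\,b\,g_\ep^{1/2}\, .
$$
As $\ep\to0$, the $\pi_\ep$ converge boundedly and pointwise to the
orthogonal projection $\pi$ onto $\ker h$. From
$Dg_\ep=-g_\ep h^{1/2}b\,g_\ep$ we get
\begin{equation}\label{Dpi}
D\pi_\ep=-(1-\pi_\ep)^{1/2}\,c_\ep\,\pi_\ep^{1/2}
\end{equation}
and
$$
\la Dh,Dg_\ep\ra+\la b,bg_\ep\ra
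=\la b,(1-hg_\ep)\,b\,g_\ep\ra=|c_\ep|^2\, .
$$
Hence, for real $f\in C^\infty(X)$,
\begin{equation}\label{test}
B(fg_\ep,h)=\int_Xf\big(\tr((1-\pi_\ep)R)+|c_\ep|^2\big)
+\la\partial\log\det(h+\ep),\partial f\ra\, .
\end{equation}
With $f=1$, \eqref{subsol} gives
\begin{equation}\label{key}
B(g_\ep,h)=\int_X\tr((1-\pi_\ep)R)+|c_\ep|^2\leq0\, .
\end{equation}
So a subsequence of $c_\ep$ has a weak limit $c$ in $L^2$, and
$D\pi=-(1-\pi)c\pi$ by \eqref{Dpi}. Thus $\pi\in\cA$ and
$(D\pi)(1-\pi)=0$. In the limit, \eqref{key} gives the inequality of
Lemma~\ref{stab}. Since $h\neq0$, that lemma shows that $\pi=0$. In
other words, $h$ is positive definite almost everywhere.

Now $\int_X\tr((1-\pi_\ep)R)\to\int_X\tr R=0$. So \eqref{key} forces
$\|c_\ep\|_{L^2}\to0$ and $B(g_\ep,h)\to0$. As $h$ is bounded, any
$g\in\cA$ satisfies $Cg_\ep\pm g\geq0$ with $C$ independent of $\ep$.
By \eqref{subsol}, $|B(g,h)|\leq-CB(g_\ep,h)$, and so $B(g,h)=0$.

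The function $\log\det(h+\ep)$ is bounded with square integrable
gradient on $X\setminus S$, so it lies in $W^{1,2}(X)$ by \eqref{cut}.
Since \eqref{test} vanishes for all $f$, we obtain from \eqref{R} that
$$
\Box\big(\log\det(h+\ep)-\psi\big)=|c_\ep|^2-\tr(\pi_\ep R)
$$
on $X$. The right side tends to zero in $L^1$, and the Green operator
is bounded on $L^1(X)$. So there are constants $a_\ep$ such that
$\log\det(h+\ep)-\psi-a_\ep\to0$ in $L^1$, and almost everywhere along
a subsequence. As $\log\det h$ is finite almost everywhere, the $a_\ep$
converge along this subsequence, and $\log\det h-\psi$ is constant.
\end{proof}

Assume from now on that $(\cE,\varphi)$ is stable. The eigenvalues of
$h$ are bounded above and their product is known, so
\begin{equation}\label{bounds}
C^{-1}e^\psi\leq h\leq C\, .
\end{equation}

\begin{lemma}\label{reg}
The metric $H=K(h\,\cdot,\cdot)$ is smooth on $X\setminus S$ and solves
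\eqref{ymh}.
\end{lemma}

\begin{proof}
Locally on $X\setminus S$, both $h$ and $h^{-1}$ are in
$W^{1,2}\cap L^\infty$. So \eqref{RH} defines $R_H\in W^{-1,2}_{loc}$.
Let $g\in W^{1,2}\cap L^\infty$ have compact support. The pairing of
$R_H$ with $hg$ vanishes for self--adjoint $g$, by \eqref{weak} and
Proposition~\ref{sol}. It also vanishes for skew--adjoint $g$, as one
sees by mollifying $h$, since $hR_H$ is self--adjoint for smooth $h$.
Thus $R_H=0$ weakly. For the matrix of $H$ in a local holomorphic frame
this reads
\begin{equation}\label{local}
\ii\Lambda\db(H^{-1}\partial H)=\Phi(x,H)\, ,
\end{equation}
where $\Phi$ is a smooth function of $x$ and of the positive definite
matrix $H$.

We first prove continuity. By \eqref{local},
$$
\Box H=-\ii\Lambda(\db H\wedge H^{-1}\partial H)-H\Phi\, ,
$$
and the first term on the right is semipositive. So for each constant
vector $v$, the bounded function $u=H(v,v)$ satisfies $\Box u\geq-C$
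locally. Let $M_t$ be its essential supremum on the ball of radius $t$
about $x$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the
mean of $M_{4t}-u$ over the ball of radius $2t$ is at most
$C(M_{4t}-M_t)+o(1)$, which tends to zero. Hence every $x$ is a
Lebesgue point of $u$, and the Lebesgue value $\lim M_t$ is upper
semicontinuous in $x$.

By polarization every point is a Lebesgue point of $H$. Give $H$ its
Lebesgue values. Then Proposition~\ref{sol} shows that $\det H$ agrees
everywhere with a smooth positive function. If $x_j\to x$ and
$H(x_j)\to H'$, then $0\leq H'\leq H(x)$ and $\det H'=\det H(x)>0$, so
$H'=H(x)$. This proves that $H$ is continuous.

Now regard \eqref{local} as a linear system in divergence form for $H$,
with the continuous coefficient $H^{-1}$. Its symbol is a positive
multiple of $|\xi|^2H^{-1}$, so it satisfies the Legendre--Hadamard
condition. A $W^{1,2}$ solution of such a system is locally $C^\alpha$,
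$0<\alpha<1$, when the coefficients are continuous and the right side
is bounded. It is locally $C^{m+1,\alpha}$ when both are
$C^{m,\alpha}$, $m\geq 0$; see \cite[Ch.~5]{GM}. By induction, $H$ is
smooth.
\end{proof}

\section{Admissibility and uniqueness of the connection}\label{sec.adm}

For existence we may assume that $\cE$ is reflexive. Indeed, $\varphi$
extends to $\cE^{\vee\vee}$. An invariant subsheaf of $\cE^{\vee\vee}$
agrees off $S$ with its intersection with $\cE$, so the two have the
same rank and degree. Hence $\cE^{\vee\vee}$ is stable, and an
admissible solution for it restricts to one for $\cE$.

The following Bochner inequality is standard; it also underlies the
uniqueness proof in \cite{BSc}.

\begin{lemma}\label{boch}
Let $H$ and $H'$ solve \eqref{ymh} with constants
$\lambda\geq\lambda'$. Let $\sigma$ be a local holomorphic section of
$\Hom((E,H),(E,H'))$ which commutes with $\varphi$. Then, for the
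induced metric and its Chern connection $\nabla$,
$$
\Box\log(1+|\sigma|^2)\geq\frac{|\nabla\sigma|^2}{(1+|\sigma|^2)^2}\, .
$$
\end{lemma}

\begin{proof}
The induced metric solves \eqref{ymh} for the Higgs field
$\widetilde\varphi=[\varphi,\cdot\,]$, with constant
$\lambda'-\lambda$. As $\widetilde\varphi\sigma=0$,
$$
\Box|\sigma|^2=|\nabla\sigma|^2-\la\ii\Lambda F\sigma,\sigma\ra
=|\nabla\sigma|^2+|\widetilde\varphi^*\sigma|^2
+(\lambda-\lambda')|\sigma|^2\geq|\nabla\sigma|^2\, .
$$
Now use $|\partial|\sigma|^2|\leq|\sigma|\,|\nabla\sigma|$.
\end{proof}

To bound the curvature we use the Bott--Chern transgression, as in
\cite{Do,Si}, together with a cut--off around $S$.

\begin{proposition}\label{adm}
If $\cE$ is reflexive, the metric $H$ of Lemma~\ref{reg} is admissible.
\end{proposition}

\begin{proof}
We may assume that $S\neq\emptyset$, so that $n\geq3$. In a coordinate
chart of $X$ apply Lemma~\ref{boch} with $H'=H$ and
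$\sigma=\varphi_\alpha$. The function $\log(1+|\varphi_\alpha|_H^2)$ is
subharmonic off $S$. By \eqref{bounds} and Lemma~\ref{quot} it is
locally at most $C(1+|\psi|)\in L^2$, so it is locally bounded by
Lemma~\ref{ext}. Hence $|\varphi|_H$ is bounded, and by \eqref{ymh} so
is $|\Lambda F_H|_H$. Recall that
$$
\tr(F_H\wedge F_H)\wedge\frac{\omega^{n-2}}{(n-2)!}
=\big(|F_H|_H^2-|\Lambda F_H|_H^2\big)\frac{\omega^n}{n!}\, .
$$
By Fatou's lemma it remains to bound
$\int_X\chi_t\tr(F_H\wedge F_H)\wedge\omega^{n-2}$ from above as
$t\to0$, where $\chi_t$ is given by \eqref{cut} for $Z=S$.

Put $s=\log h$, so that $|s|\leq C(1+|\psi|)$. For $0\leq\tau\leq1$ let
$\partial_\tau+\db$ and $F_\tau$ be the Chern connection and curvature
of $K(e^{\tau s}\cdot,\cdot)$. Set
$$
\gamma_\tau=\ii\tr(s(F_\tau-F_K))+\frac\tau2\,\ii\partial\db|s|^2\, .
$$
From $\frac{d}{d\tau}F_\tau=\db\partial_\tau s$ and the Bianchi
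identity we get
$$
\frac{d}{d\tau}\tr(F_\tau\wedge F_\tau)=2\,\db\partial\tr(sF_\tau)\, ,
\qquad
\frac{d}{d\tau}\gamma_\tau=\ii\tr(\partial_\tau s\wedge\db s)\geq0\, .
$$
The inequality holds because $s$ is self--adjoint for each of these
metrics. So $0\leq\gamma_\tau\leq\gamma_1$, and
$|\gamma_\tau|\leq\Lambda\gamma_1$.

If $\alpha$ and $\alpha'$ are real $(1,1)$--forms between $-\theta$ and
$\theta$, then
$$
2(\theta^2\pm\alpha\wedge\alpha')=
(\theta+\alpha)\wedge(\theta\pm\alpha')
+(\theta-\alpha)\wedge(\theta\mp\alpha')\geq0\, .
$$
So Lemma~\ref{quot}(2) and polarization in a unitary frame give
$\tr(F_K\wedge F_K)\wedge\omega^{n-2}\leq
C_0\theta^2\wedge\omega^{n-2}$ for a constant $C_0$. They also give
$|F_K|\leq C\Lambda\theta$. Altogether, on $X\setminus S$,
\begin{equation}\label{bc}
\tr(F_H\wedge F_H)\wedge\omega^{n-2}\leq
(C_0\theta_0^2+\ii\partial\db\beta)\wedge\omega^{n-2}\, ,
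\end{equation}
where
$$
\beta=C_0\psi(\theta+\theta_0)+2\ii\tr(sF_K)
+2\int_0^1\gamma_\tau\,d\tau\, .
$$
Since $|s|_H=|s|$ and $|\Lambda F_H|_H\leq C$, the bound on
$\gamma_\tau$ yields
$$
|\beta|\leq C(1+|\psi|)\Lambda\theta+\Box|s|^2\, ,\qquad\text{where }
\Lambda\theta=\Lambda\theta_0+\Box\psi>0\, .
$$

The function $\eta_t=\chi_{t/2}(1-\chi_{2t})$ equals $1$ on the support
of $\nabla\chi_t$. Its own support has volume $O(t^6)$, because $S$ has
codimension at least three. On that support
$|\psi|+|s|\leq C|\log t|$ and $|\Box\eta_t|\leq Ct^{-2}$. Therefore
$$
\int_X\eta_t|\beta|\leq
C|\log t|\int_X(\eta_t\Lambda\theta_0+\psi\,\Box\eta_t)
+\int_X|s|^2\,\Box\eta_t=O(t^4\log^2t)\, .
$$
Integrating by parts once more,
$$
\Big|\int_X\chi_t\,\ii\partial\db\beta\wedge\omega^{n-2}\Big|
\leq Ct^{-2}\int_X\eta_t|\beta|=O(t^2\log^2t)\, .
$$
Together with \eqref{bc}, this gives the required bound.
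\end{proof}

Existence in Theorem~\ref{main} is now proved. For uniqueness we
restrict to discs which miss $S$, a device taken from \cite{BS}.

\begin{proof}[Proof of uniqueness in Theorem~\ref{main}]
Here $\cE$ is only assumed to be torsionfree. Let $H$ and $H'$ be
admissible solutions, named so that $\lambda\geq\lambda'$. Let $\sigma$
be the identity, viewed as a section of $\Hom((E,H),(E,H'))$, and put
$u=\log(1+|\sigma|^2)$. As $e^u$ is the squared norm of the holomorphic
section $(1,\sigma)$ of $\cO\oplus\Hom(E,E)$, we have on $X\setminus S$
$$
\ii\partial\db u\geq-Cw\,\omega\, ,\qquad
w:=|F_H|_H+|F_{H'}|_{H'}\in L^2(X)\, .
$$

Around a point of $S$ choose a coordinate polydisc
$\Delta\times\Delta'\subset\mathbb C\times\mathbb C^{n-1}$ such that
$S$ misses $\partial\Delta\times\overline{\Delta'}$. Then $u$ is
bounded on this last set. Since $\dim S\leq n-2$, the disc
$\overline\Delta\times\{z'\}$ misses $S$ for almost every $z'$. On such
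a disc the maximum principle gives
$$
0\leq u(\cdot,z')\leq C+C\,G_\Delta w(\cdot,z')\, ,
$$
where $G_\Delta$ is the positive Green operator of $\Delta$, and $C$
does not depend on $z'$. As $G_\Delta$ is bounded on $L^2(\Delta)$,
integration over $z'$ shows that $u\in L^2(\Delta\times\Delta')$.

So $u\in L^2(X)$, and $\Box u\geq0$ off $S$ by Lemma~\ref{boch}.
Lemma~\ref{ext} gives $\int_X\Box u=0$, and then Lemma~\ref{boch} gives
$\nabla\sigma=0$. The identity is thus parallel, which says that the
Chern connections of $H$ and $H'$ are equal.
\end{proof}

\begin{thebibliography}{FWYY}

\bibitem[BS]{BS} S. Bando and Y.-T. Siu, Stable sheaves and
Einstein--Hermitian metrics, in: \textit{Geometry and analysis on
complex manifolds}, World Scientific, 1994, 39--50.

\bibitem[BSc]{BSc} I. Biswas and G. Schumacher, Yang--Mills equation
for stable Higgs sheaves, Internat. J. Math. \textbf{20} (2009),
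541--556; arXiv:0803.4435.

\bibitem[CGN+]{CGN} J. Cao, P. Graf, P. Naumann, M. P\u{a}un,
T. Peternell and X. Wu, Hermite--Einstein metrics in singular settings,
arXiv:2303.08773.

\bibitem[CSZ]{CSZ} H.-D. Cao, X. Sun and Y. Zhang, The
Hermitian--Yang--Mills iteration on stable bundles, arXiv:2606.20307.

\bibitem[Do]{Do} S. K. Donaldson, Anti self-dual Yang--Mills
connections over complex algebraic surfaces and stable vector bundles,
Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem[DV]{DV} M. D. Donsker and S. R. S. Varadhan, On a variational
formula for the principal eigenvalue for operators with maximum
principle, Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 780--783.

\bibitem[FGH]{FGH} K. Fan, I. Glicksberg and A. J. Hoffman, Systems of
inequalities involving convex functions, Proc. Amer. Math. Soc.
\textbf{8} (1957), 617--622.

\bibitem[FWYY]{FWYY} J. Fan, M. Wang, X. Yang and S.-T. Yau, Existence
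of Hermitian metrics with prescribed Hermitian--Yang--Mills tensors II,
arXiv:2604.02679.

\bibitem[FXYY]{FXYY} J. Fan, Z. Xiong, X. Yang and S.-T. Yau, Iterative
construction of Hermitian--Einstein metrics on stable bundles,
arXiv:2606.30121.

\bibitem[GM]{GM} M. Giaquinta and L. Martinazzi, \textit{An
introduction to the regularity theory for elliptic systems, harmonic
maps and minimal graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic
partial differential equations of second order}, 2nd ed., Springer,
1983.

\bibitem[Hit]{Hit} N. J. Hitchin, The self-duality equations on a
Riemann surface, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem[Ko]{Ko} S. Kobayashi, \textit{Differential geometry of complex
vector bundles}, Princeton University Press, 1987.

\bibitem[LR]{LR} E. H. Lieb and M. B. Ruskai, Some operator
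inequalities of the Schwarz type, Adv. Math. \textbf{12} (1974),
269--273.

\bibitem[Po]{Po} D. Popovici, A simple proof of a theorem by Uhlenbeck
and Yau, Math. Z. \textbf{250} (2005), 855--872; arXiv:math/0311031.

\bibitem[Si]{Si} C. T. Simpson, Constructing variations of Hodge
structure using Yang--Mills theory and applications to uniformization,
J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of
Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure
Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[WYY]{WYY} M. Wang, X. Yang and S.-T. Yau, Existence of twisted
Hermitian--Einstein metrics on unstable vector bundles,
arXiv:2606.15102.

\bibitem[ZZZ]{ZZZ} C. Zhang, S. Zhang and X. Zhang, Non-abelian Hodge
correspondence over singular K\"ahler spaces, arXiv:2601.13071.

\end{thebibliography}

\end{document}
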